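\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\ec}{\mathbf{e}^c}
\newcommand{\eps}{\varepsilon}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dz}{\,\mathrm{d}z}
\newcommand{\ds}{\,\mathrm{d}s}

\begin{document}
\title[Sharp conditions for higher integrability]{Sharp conditions for global higher integrability of systems with $p$-growth in noncylindrical domains}
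\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove global higher integrability of the gradient for parabolic systems of $p$-Laplace type in noncylindrical domains, for every $1<p<\infty$. The complements of the time slices are uniformly $p$-fat. The domain may grow with H\"older exponent $\frac1p$ in time, and it may shrink with H\"older exponent $\frac12$ if $p\ge2$, or with any exponent larger than $\frac1p$ if $p<2$. Counterexamples for the model equation show that none of these exponents can be lowered.
\end{abstract}
\maketitle

\section{Introduction}
Let $E\subset\R^n\times[0,T)$ be a bounded, relatively open set with time slices $E^t=\{x:(x,t)\in E\}$. We study solutions $u\colon E\to\R^N$ of
\begin{equation}\label{pde}
\left\{
\begin{array}{rl}
\partial_tu-\Div\A(x,t,u,Du)=\Div\big(|F|^{p-2}F\big)&\text{in }E,\\[2pt]
u=g&\text{on }\bigcup_t\partial E^t\times\{t\},\\[2pt]
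u=g_o&\text{on }E^0\times\{0\},
\end{array}\right.
\end{equation}
where $1<p<\infty$ and $\A$ has the growth and coercivity of $|Du|^{p-2}Du$. The precise setting is described in Section~\ref{sec:setting}. Our question is how fast the slices may move if $Du$ is to belong to $L^{p+\eps}(E)$ for some $\eps>0$.

In the elliptic case, higher integrability goes back to Meyers \& Elcrat \cite{ME} in the interior, and to Kilpel\"ainen \& Koskela \cite{KK} in domains with uniformly $p$-fat complement. The interior parabolic result is due to Giaquinta \& Struwe \cite{GS} for $p=2$ and to Kinnunen \& Lewis \cite{KL1} for $p>\frac{2n}{n+2}$. In the same range, Parviainen \cite{P1,P2} and B\"ogelein \& Parviainen \cite{BP} reached the boundary of cylindrical domains. For $p\le\frac{2n}{n+2}$, B\"ogelein, Duzaar, Gianazza \& Liao \cite{BDGL} recently proved an interior result. They assume a sign condition on $\A$, that $u\in L^r$ with $r>\frac{n(2-p)}p$, and that $F\in L^q$ with $q>n+p$. For the $p$-Laplace system in smooth cylinders, Chen, Nguyen \& Zhao \cite{CNZ} obtained global $L^q$-estimates with $q>\max\{p,\frac{n(2-p)}2\}$.

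The closest work to ours is that of Moring, Sch\"atzler \& Scheven \cite{MSS}, who treat \eqref{pde} in noncylindrical domains. They measure the motion by the complementary excess
\[
\ec(E^s,E^t)=\sup_{x\notin E^t}\dist(x,\R^n\setminus E^s).
\]
Besides uniform $p$-fatness they require that $p>\frac{2(n+1)}{n+2}$, that $\ec(E^s,E^t)\le M|t-s|^\beta$ for all $s,t$ with
\begin{equation}\label{old}
\max\Big\{\tfrac12,\tfrac2{p(n+2)-2n}\Big\}<\beta\le1,
\end{equation}
and that the growth of $E$ is controlled by the increments of a Sobolev function of time. They ask whether the bound on $p$ is optimal, and what the optimal condition in the time variable is.

We show that no bound on $p$ is needed, and we find the optimal conditions in the H\"older scale. Growing and shrinking turn out to have different thresholds. We assume that, for all $0\le s\le t<T$,
\begin{align}
\ec(E^t,E^s)&\le M_o(t-s)^{1/p},\label{grow}\\
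\ec(E^s,E^t)&\le M(t-s)^\beta.\label{shrink}
\end{align}
The first condition limits growth and the second limits shrinking. Let $\hat p=\max\{2,p\}$, let $\hat p'$ be its conjugate exponent, and put
\[
G=|Dg|^p+|\partial_tg|^{\hat p'}+|F|^p,\qquad
G_R=1+G+\Big|\frac{u-g}R\Big|^{\hat p},\qquad
\gamma=\frac{2\beta-1}{p\beta-1},
\]
with $\gamma=0$ if $p=2$ and $\beta=\frac12$. We write $Q_R=B_R(x_o)\times(t_o-R^2,t_o+R^2)$.

\begin{theorem}\label{thm:main}
Let $1<p<\infty$. Suppose that the sets $\R^n\setminus E^t$ are uniformly $p$-fat or, more generally, that Hardy's inequality \eqref{hardy} holds. Assume \eqref{grow}, and assume \eqref{shrink} with
\[
\beta\ge\tfrac12\quad\text{if }p\ge2,\qquad\qquad\beta>\tfrac1p\quad\text{if }p<2.
\]
There are $\eps_o\in(0,1]$ and $c\ge1$, depending only on $n,N,p,C_o,C_1,c_H,M,\beta$, with the following property. If $G\in L^{1+\sigma/p}(E)$ for some $\sigma>0$, then every weak solution of \eqref{pde} satisfies
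\[
Du\in L^{p+\eps_1}(E,\R^{Nn}),\qquad\eps_1=\min\{\eps_o,\vartheta\sigma\},
\]
where $\vartheta=1$ if $p\ge2$ and $\vartheta=\min\{1,\frac{n+2}{n\gamma}\}$ if $p<2$. The norm of $Du$ in this space is bounded in terms of the above parameters, $\sigma$, $T$, $\diam E$ and $\|G\|_{L^{1+\sigma/p}}$. Moreover, for $0<\eps\le\eps_o$, $0<R\le1$ and $(x_o,t_o)\in\R^n\times[0,T)$,
\begin{equation}\label{local}
\iint_{Q_R\cap E}|Du|^{p+\eps}\dz\le c\iint_{Q_{4R}\cap E}\Big[G_R^{1+\frac\eps p}+G_R\big(1+|u-g|\big)^{\gamma\eps}\Big]\dz.
\end{equation}
\end{theorem}

The hypotheses of \cite{MSS} imply ours. They also give $\vartheta=1$, because for $p<2$ the inequality $\gamma\le\frac{n+2}n$ is equivalent to $\beta(p(n+2)-2n)\ge2$. Unlike the local estimate in \cite{MSS}, our estimate \eqref{local} has $u-g$ rather than $Du$ on the right-hand side; see however Remark~\ref{rem:old}. No differentiability of $g_o$ is assumed. For $p\le\frac{2n}{n+2}$ the theorem appears to be new even in cylindrical domains.

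For $p>2$ faster shrinking is possible if the boundary is thin. Write $d(x,t)=\dist(x,\R^n\setminus E^t)$ and consider the condition
\begin{equation}\label{thin}
\iint_Ed^{-\alpha}\dz<\infty\quad\text{for some }\alpha>0,
\end{equation}
which holds, for instance, for convex or uniformly Lipschitz slices.

\begin{theorem}\label{thm:thin}
Let $p>2$ and $\frac1p<\beta<\frac12$. Assume \eqref{hardy}, \eqref{grow}, \eqref{shrink}, \eqref{thin}, and $G\in L^{1+\sigma/p}(E)$ for some $\sigma>0$. Then there is $\eps>0$ such that $Du\in L^{p+\eps}(E,\R^{Nn})$ for every weak solution of \eqref{pde}.
\end{theorem}

The H\"older exponents in both theorems are sharp.

\begin{theorem}\label{thm:sharp}
Let $n\ge1$, $N=1$, $\A=|Du|^{p-2}Du$, $g=0$ and $g_o=0$. In each of the following cases there are a set $E$, whose slices have uniformly $p$-fat complements, a function $F$, and a weak solution of \eqref{pde} such that $Du\notin L^{p+\eps}(E,\R^n)$ for every $\eps>0$.
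\begin{enumerate}
\item[(i)] $p\ge2$, $F$ is bounded, \eqref{grow} holds, and \eqref{shrink} holds for every $\beta<\frac12$.
\item[(ii)] $p\ne2$, $F\in L^{p+\sigma}$ for every $\sigma\in(0,n)$, \eqref{grow} and \eqref{thin} hold, and \eqref{shrink} holds with $\beta=\frac1p$.
\item[(iii)] $1<p<\infty$, $F=0$, the slices are nondecreasing, and \eqref{grow} holds with $\frac1p$ replaced by any smaller positive exponent.
\end{enumerate}
\end{theorem}

We do not require $E$ to be connected. The slices are single boxes in (iii), and unions of infinitely many disjoint boxes in (i) and (ii). We make no claim that $\eps_o$ or $\vartheta$ is optimal.

The proof does not use reverse H\"older inequalities, and it has three steps. First we prove an integration by parts formula under a two-sided $\frac1p$-H\"older condition. Cutting off near the boundary and using Hardy's inequality is an established method for such formulas; see \cite{BDSS,SSSS}, and \cite{BHL} for linear equations. We add a truncation of the small and large values of $u-g$, which removes both the Sobolev condition and the bound on $p$. Second, we test the system with $u-g$ times a small power of a weight that compares $|u-g|$ with the intrinsic distance to the complement of $E$. Fast growth of $E$ then produces a term of favorable sign, so that only shrinking has to be paid for. Third, we turn the weighted estimate into higher integrability by an interior argument. It relies on the parabolic Lipschitz truncation of Kinnunen \& Lewis \cite{KL2}, see also \cite{DRW,DSSV}. No Sobolev embedding enters this step, so it works for all $p>1$.

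Section~\ref{sec:prelim} contains the setting and auxiliary results. The first two steps are carried out in Section~\ref{sec:energy} and the third in Section~\ref{sec:level}. Theorems~\ref{thm:main} and~\ref{thm:thin} are proved in Section~\ref{sec:proof}, and Theorem~\ref{thm:sharp} in Section~\ref{sec:examples}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Setting}\label{sec:setting}
Our only spatial assumption on $E$ is that, for every $t\in[0,T)$,
\begin{equation}\label{hardy}
\int_{E^t}\frac{|w|^p}{d(x,t)^p}\dx\le c_H\int_{E^t}|Dw|^p\dx\quad\text{for all }w\in W_0^{1,p}(E^t,\R^N).
\end{equation}
By a theorem of Lewis \cite{Lewis}, this holds if the sets $\R^n\setminus E^t$ are uniformly $p$-fat, that is, if
\[
\operatorname{cap}_p\big(\overline B_\rho(x)\setminus E^t,B_{2\rho}(x)\big)\ge c_o\operatorname{cap}_p\big(\overline B_\rho(x),B_{2\rho}(x)\big)
\]
for some $c_o>0$ and all $t$, $x\notin E^t$ and $\rho>0$. In that case $c_H=c_H(n,N,p,c_o)$.

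The vector field $\A$ is a Carath\'eodory function with
\[
\A(x,t,u,\xi)\cdot\xi\ge C_o|\xi|^p,\qquad|\A(x,t,u,\xi)|\le C_1|\xi|^{p-1},\qquad 0<C_o\le C_1.
\]
The data satisfy $g\in L^p(E)$, $g\chi_E\in L^\infty(0,T;L^2)$, $G\in L^1(E)$, $g_o\in L^2(E^0)$, and
\begin{equation}\label{compat}
\lim_{h\downarrow0}\frac1h\int_0^h\int_{E^t}|g-g_o|^2\dx\,\mathrm dt=0,
\end{equation}
where $g_o$ is extended by zero. We use the notion of solution from \cite{MSS}.

\begin{definition}
A map $u\in L^p(E,\R^N)$ with $Du\in L^p(E,\R^{Nn})$ and $u\chi_E\in L^\infty(0,T;L^2)$ is a \emph{weak solution} of \eqref{pde} if it solves the system in the sense of distributions in the interior of $E$, if $(u-g)(t)\in W_0^{1,p}(E^t,\R^N)$ for a.e.~$t$, and if \eqref{compat} holds with $u$ in place of $g$.
\end{definition}

\subsection{Further notation}
Until the end of Section~\ref{sec:proof} we assume \eqref{hardy}, \eqref{grow} and \eqref{shrink}, where either $\beta>\frac1p$, or $p=2$ and $\beta=\frac12$. This covers Theorems~\ref{thm:main} and~\ref{thm:thin}. Unless stated otherwise, constants $c$ and $\eps_o$ depend only on the parameters listed for them in Theorem~\ref{thm:main}. Constants $C$ may depend on more.

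Set $E^t=E^0$ for $t<0$, and let $X=\R^n\times(-\infty,T)$, with points $z=(x,t)$. Since $d(x,s)-d(x,t)\le\ec(E^s,E^t)$, we have for $s\le t$
\begin{equation}\label{dmod}
d(x,s)-d(x,t)\le M(t-s)^\beta,\qquad|d(x,t)-d(x,s)|\le M_1(t-s)^{1/p},
\end{equation}
where $M_1=\max\{M_o,MT^{\beta-1/p}\}$. We extend $d$ continuously to $t=T$ and let $U=\{z\in X:d(z)>0\}$. For a weak solution $u$ we put
\[
v=u-g,\qquad H=\A(x,t,u,Du)+|F|^{p-2}F,\qquad f=-\partial_tg,
\]
and we extend $v,H,f,G$ by zero to $X\setminus E$. Since $\frac1h\int_0^h\int|v|^2\dx\,\mathrm dt\to0$, the equation extends across $t=0$, so that
\begin{equation}\label{veq}
\partial_tv=\Div H+f\quad\text{in }U.
\end{equation}
By Young's inequality, with $\nu=\nu(p,C_o)>0$,
\begin{equation}\label{struct}
H\cdot Dv\ge\nu|Dv|^p-cG,\qquad|H|^{p'}\le c\big(|Dv|^p+G\big),\qquad|f|^{\hat p'}\le G.
\end{equation}
Double integrals with no domain indicated are taken over $E$. For a function $W(z,a)$ of $z\in U$ and $a>0$ we write $\bar W(z)=W(z,|v(z)|)$ where $v\ne0$, and $\bar W=0$ elsewhere. Recall that $Dv=0$ a.e.~on $\{v=0\}$.

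For $\lambda>0$ we use the metric $\dist_\lambda=\max\{|x-y|,(\lambda^{p-2}|t-s|)^{1/2}\}$ on $X$. Its balls are the intrinsic cylinders
\[
Q^{(\lambda)}_\rho(z)=\big[B_\rho(x)\times(t-\lambda^{2-p}\rho^2,t+\lambda^{2-p}\rho^2)\big]\cap X,\qquad z\in X.
\]
From now on $Q_\rho=Q^{(1)}_\rho$. We denote by $jQ$ the concentric ball with $j$ times the radius of $Q$, and by $(w)_Q$ the mean value of $w$ over $Q$.

\subsection{Auxiliary results}
Lebesgue measure is doubling on $(X,\dist_\lambda)$ with a constant $c(n)$. Hence the Vitali covering theorem gives the following Whitney type covering.

\begin{lemma}\label{lem:cover}
Let $\varrho\colon X\to[0,\infty)$ be bounded and $1$-Lipschitz for $\dist_\lambda$, and let $S\subset\{\varrho>0\}$. Then $S$ is covered by countably many cylinders $Q_i=Q^{(\lambda)}_{\rho_i}(z_i)$ with $z_i\in S$ and $\rho_i=\frac14\varrho(z_i)$, such that the $2Q_i$ have overlap at most $c(n)$. On $2Q_i$ we have $2\rho_i\le\varrho\le6\rho_i$.
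\end{lemma}

We also need the iteration lemma \cite[Lemma 6.1]{Giusti}.

\begin{lemma}\label{lem:iter}
If $\phi\ge0$ is bounded and $\phi(r)\le\frac12\phi(s)+A\big(\frac R{s-r}\big)^2$ for all $R\le r<s\le2R$, then $\phi(R)\le cA$ with an absolute constant $c$.
\end{lemma}

\subsection{The intrinsic distance}
For $z=(x,t)\in U$ and $a>0$ define $\Lambda=\Lambda(z,a)$ by
\begin{equation}\label{Lambda}
\Lambda^{-p}=\min_{s\le T}\bigg[\frac{d(x,s)^p}{a^p}+\frac{|t-s|}{a^2}\bigg].
\end{equation}
Up to constants, $\Lambda$ is the largest $\lambda$ for which $Q^{(\lambda)}_{a/\lambda}(z)$ meets $X\setminus U$. We put $\delta(z)=1/\Lambda(z,1)$. Then \eqref{dmod} and \eqref{Lambda} give
\begin{equation}\label{delta}
\delta\le d\le(1+M_1)\delta,\qquad|D\delta|\le1,\qquad|\partial_t\delta^p|\le1.
\end{equation}

\begin{lemma}\label{lem:Lambda}
The function $\Lambda$ is locally Lipschitz in $U\times(0,\infty)$, and a.e.
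\begin{equation}\label{Lder}
\min\{1,\tfrac2p\}\le a\,\partial_a\log\Lambda\le2,\qquad a|D_x\log\Lambda|\le\Lambda,\qquad a^2|\partial_t\log\Lambda|\le\tfrac1p\Lambda^p.
\end{equation}
Moreover, at a.e.~point at least one of the following holds:
\begin{equation}\label{alt}
a^2\partial_t\log\Lambda=-\tfrac1p\Lambda^p\qquad\text{or}\qquad\Lambda\le\frac ad\bigg[1+M\Big(\frac{a^\gamma}\Lambda\Big)^{p\beta-1}\bigg].
\end{equation}
\end{lemma}

\begin{proof}
The first bound in \eqref{Lder} follows from the homogeneities of the two terms in \eqref{Lambda}. The other two hold because $\Lambda^{-1}$ is $a^{-1}$-Lipschitz in $x$ and $\Lambda^{-p}$ is $a^{-2}$-Lipschitz in $t$.

Suppose that the minimum is attained at some $s<t$. Then $\Lambda^{-p}$, as a function of time, is touched from above at $t$ by an affine function of slope $a^{-2}$. At points of differentiability this gives the first alternative. If it is attained at some $s\ge t$, then $d(x,s)\le a/\Lambda$ and $s-t\le a^2\Lambda^{-p}$. Hence \eqref{dmod} gives $d(x,t)\le a/\Lambda+Ma^{2\beta}\Lambda^{-p\beta}$. This is the second alternative, since $\gamma(p\beta-1)=2\beta-1$.
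\end{proof}

\section{Energy estimates up to the lateral boundary}\label{sec:energy}

\subsection{Integration by parts formula}
The next result does not use \eqref{struct}, and of \eqref{dmod} it uses only the second inequality.

\begin{proposition}\label{prop:ibp}
Let $v\in L^{\hat p}(X)$ with $Dv\in L^p(X)$ and $v/d\in L^p(E)$ solve \eqref{veq}, where $H\in L^{p'}(X)$, $f\in L^{\hat p'}(X)$, and $v,H,f$ vanish outside $E$. Let $W\colon U\times(0,\infty)\to\R$ be locally Lipschitz, with
\[
|W|+a|\partial_aW|\le C,\qquad a|D_xW|\le C(1+a),\qquad\int_0^a|\partial_tW(z,s)|s\ds\le C(1+a^2).
\]
Set $\Phi(z,a)=\int_0^aW(z,s)s\ds$ and $\Psi(z,a)=\int_0^a\partial_tW(z,s)s\ds$. Then, for a.e.~$\tau\in(0,T)$,
\begin{equation}\label{ibp}
\int_{E^\tau}\bar\Phi(x,\tau)\dx+\iint_{E\cap\{t<\tau\}}H\cdot D(\bar Wv)\dz=\iint_{E\cap\{t<\tau\}}\big[\bar\Psi+\bar Wf\cdot v\big]\dz.
\end{equation}
\end{proposition}

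\begin{proof}
The assumptions give $|D(\bar Wv)|\le C(|Dv|+1+|v|)$ and $|\bar\Phi|+|\bar\Psi|\le C(1+|v|^2)$, so all terms are integrable. Since they vanish for $t<0$, it suffices to show that for $\psi\in C_0^\infty(-\infty,T)$
\begin{equation}\label{ibp2}
\iint\big[-\psi'\bar\Phi+\psi H\cdot D(\bar Wv)\big]\dz=\iint\psi\big[\bar\Psi+\bar Wf\cdot v\big]\dz.
\end{equation}

First let $\psi W$ have compact support in $U\times(0,\infty)$. The mollifications $v_i,H_i,f_i$ solve \eqref{veq} classically near this support, and
\[
\partial_t\big[\Phi(z,|v_i|)\big]=\Psi(z,|v_i|)+W(z,|v_i|)v_i\cdot\partial_tv_i,
\]
as one checks by smoothing $W$. This gives \eqref{ibp2} for $v_i,H_i,f_i$, with integrals over $U$. The functions $\psi W(z,|v_i|)v_i$ are uniformly bounded and converge a.e., and their gradients are bounded in $L^p$ and hence converge weakly. As $H_i\to H$ in $L^{p'}$ and $f_i\to f$ in $L^1$ locally, we may pass to the limit.

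For general $W$, choose cutoff functions $\theta_j(a)$ supported in $[\frac1j,j]$, equal to $1$ on $[\frac2j,\frac j2]$, with $a|\theta_j'|\le c$. Choose also a smooth $\xi$ with $\xi=0$ on $[0,1]$ and $\xi=1$ on $[2,\infty)$. We apply \eqref{ibp2} to $\xi(\delta/h)\theta_jW$. The primitive $\Phi_j$ belonging to $\theta_jW$ is bounded and vanishes for $a\le\frac1j$, so $|\Phi_j|\le C_ja^p$. By \eqref{delta}, the terms in which $\xi(\delta/h)$ is differentiated are therefore bounded by
\[
C_j\iint_{E\cap\{h\le\delta\le2h\}}\Big[\frac{|v|^p}{h^p}+|H|\frac{|v|}h\Big]\dz\le C_j\iint_{E\cap\{\delta\le2h\}}\Big[\frac{|v|^p}{d^p}+|H|^{p'}\Big]\dz.
\]
This tends to $0$ as $h\downarrow0$, so \eqref{ibp2} holds for $\theta_jW$. When $j\to\infty$, the term containing $\theta_j'$ is bounded by the integral of $C|H||Dv|$ over $\{0<|v|<\frac2j\}\cup\{|v|>\frac j2\}$, which tends to $0$. The remaining terms converge by dominated convergence.
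\end{proof}

By \eqref{hardy}, the proposition applies to $v=u-g$ for every weak solution $u$.

\begin{remark}\label{rem:old}
In \cite{MSS} the Sobolev condition on the growth of $E$ serves only to justify the energy estimate \cite[Lemma 3.1]{MSS}. That estimate follows from \eqref{ibp} with a cutoff function $W$ independent of $a$. Thus the local estimate of \cite{MSS}, with its scaling deficit, holds under \eqref{old} without the Sobolev condition.

Also, if $\A=\A(x,t,\xi)$ is monotone in $\xi$, then \eqref{ibp} with $W=1$, applied to the difference of two solutions, shows that weak solutions are unique. This needs only \eqref{hardy} and the second inequality in \eqref{dmod}. By Section~\ref{sec:ex-growth}, uniqueness fails for every H\"older exponent below $\frac1p$.
\end{remark}

\subsection{Integrability of the solution}
Testing with powers of the solution is a familiar device in the singular range; see e.g.~\cite{CNZ}. Under \eqref{struct} it is available for small powers.

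\begin{lemma}\label{lem:zero}
Let $G\in L^{1+\sigma/p}(E)$ and $p_*=p\frac{n+2}n$. Then $\iint|v|^{p_*}\dz\le C$. If $p<2$, there is $\kappa_o=\kappa_o(p,C_o,C_1)\in(0,1]$ such that
\[
\iint\big[(1+|v|)^{2+\kappa}+G(1+|v|)^\kappa\big]\dz\le C\qquad\text{for }0\le\kappa\le\min\big\{\kappa_o,\tfrac{n+2}n\sigma\big\}.
\]
Here $C$ depends only on $n,N,p,C_o,C_1,\sigma,T,\diam E$ and $\|G\|_{L^{1+\sigma/p}}$.
\end{lemma}

\begin{proof}
Let $W=\min\{\max\{a,1\},k\}^\kappa$ with $k>1$, where $\kappa=0$ if $p\ge2$. Then $\Phi\ge\frac13a^2W$ and $|v||D\bar W|\le\kappa\bar W|Dv|$. For small $\kappa_o$, \eqref{struct} gives $H\cdot D(\bar Wv)\ge\bar W(\frac\nu2|Dv|^p-cG)$. Hence \eqref{ibp} yields
\begin{equation}\label{zero1}
\esssup_t\int\bar W|v|^2\dx+\iint\bar W|Dv|^p\dz\le C\iint\bar WG\dz.
\end{equation}
Here we absorbed the term $\bar W|f||v|$ by Young's inequality. It goes into the first term on the left if $p<2$, and by Poincar\'e's inequality into the second if $p\ge2$. The case $\kappa=0$ shows that $\esssup_t\int|v|^2\dx\le C$.

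For a.e.~$t$ we have $v(t)\in W^{1,p}\cap L^2\subset L^{p_*}$. We apply the embedding $W^{1,1}\subset L^{n/(n-1)}$ to $\bar W|v|^{p_*-2/n}$. Since $p_*-\frac2n-1=\frac{p_*}{p'}$, H\"older's inequality gives
\[
\int\bar W|v|^{p_*}\dx\le c\Big(\int|v|^2\dx\Big)^{\frac1n}\Big(\int\bar W|v|^{p_*}\dx\Big)^{\frac1{p'}}\Big(\int\bar W|Dv|^p\dx\Big)^{\frac1p}.
\]
With \eqref{zero1} we obtain $\iint\bar W|v|^{p_*}\dz\le C\iint\bar WG\dz$. For $\kappa=0$ this is the first claim.

Since $\kappa p/\sigma\le p_*$, we have $\bar W^{1+p/\sigma}\le1+\bar W|v|^{p_*}$. Thus, for every $\theta>0$,
\[
\iint\bar WG\dz\le\theta\Big(|E|+C\iint\bar WG\dz\Big)+C_\theta\iint G^{1+\sigma/p}\dz.
\]
For small $\theta$ this bounds the right-hand side of \eqref{zero1} independently of $k$, and we let $k\to\infty$.
\end{proof}

\subsection{A weighted energy estimate}
Fix $R\in(0,1]$ and a center in $X$ for the cylinders $Q_R\subset Q_{2R}\subset Q_{4R}$. Let $\varsigma=\min\{1,\delta^p\}$ and $m=p^2\beta+1$, so that $m>p$ and $m>p(p\beta-1)$. Define
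\[
b(z,a)=(a+\varsigma)^\gamma+\Big(1+\frac aR\Big)^{\hat p/p},\qquad\Gamma=(\Lambda^m+b^m)^{1/m},
\]
and
\[
Z=(1+|v|)^\gamma\quad\text{if }\gamma\ge0,\qquad Z=\varsigma^\gamma\quad\text{if }\gamma<0.
\]
The case $\gamma<0$ occurs only in Theorem~\ref{thm:thin}, where $p>2$.

\begin{proposition}\label{prop:weight}
There is $\eps_o\in(0,1]$ such that, for $0<\eps\le\eps_o$,
\[
\iint_{Q_{2R}\cap E}|Dv|^p\,\bar\Gamma^\eps\dz\le c\iint_{Q_{4R}\cap E}\big[G_R^{1+\frac\eps p}+G_RZ^\eps\big]\dz.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: The weight.} For $k>1$ let
\[
W=(\Gamma^{-m}+k^{-m})^{-\eps/m},\qquad\omega=\frac{\Lambda^m}{\Gamma^m}\cdot\frac{k^m}{k^m+\Gamma^m}.
\]
Every first derivative satisfies $\partial\log W=\eps(\omega\,\partial\log\Lambda+\tilde\omega\,\partial\log b)$, where $0\le\omega,\tilde\omega\le1$. By \eqref{delta} we have $a(|\partial_a\log b|+|D_x\log b|+|\partial_t\log b|)\le c$. Together with \eqref{Lder} this gives
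\begin{equation}\label{Wder}
a|\partial_aW|\le c\eps W,\qquad a|D_xW|\le c\eps W(\omega\Lambda+1),\qquad a^2|\partial_tW|\le c\eps W(\omega\Lambda^p+a).
\end{equation}
The main point is the one-sided bound
\begin{equation}\label{Wt}
a^2\partial_tW\le\eps W\Big[-\tfrac1p\omega\Lambda^p+c\frac{a^p}{d^p}+ca\Big].
\end{equation}
It is immediate under the first alternative in \eqref{alt}. Under the second it suffices, by \eqref{Lder}, to show that $\omega\Lambda^p\le c((a/d)^p+a)$. If $\gamma\ge0$ or $a\ge\varsigma$, then $a^\gamma\le cb\le c\Gamma$, and so
\[
\omega\Lambda^p\le c\Big(\frac\Lambda\Gamma\Big)^m\frac{a^p}{d^p}\Big(\frac\Gamma\Lambda\Big)^{p(p\beta-1)}\le c\frac{a^p}{d^p}.
\]
Otherwise $p>2$ and $a<\min\{1,\delta^p\}$. Then \eqref{Lambda} gives $\Lambda^p\le a^2/\delta^p\le a$. This proves \eqref{Wt}.

Next, set
\[
J(z)=\int_0^{|v(z)|}(W\omega\Lambda^p)(z,s)\,\frac{\mathrm ds}s.
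\]
We have $W\le k^\eps$, $\omega\Lambda\le k$ and $\omega\Lambda^p\le\min\{\Lambda^p,k^m\Lambda^{p-m}\}$. By the lower bound in \eqref{Lder}, the integral $\int_0^\infty W\omega\Lambda^p\,\frac{\mathrm ds}s$ is thus at most $ck^{p+\eps}$. In particular $J$ is bounded. Moreover, $\log(W\omega\Lambda^p)$ is a $c$-Lipschitz function of $\log a$. Integrating only over $(s/2,s)$, we see that
\begin{equation}\label{Jlow}
(W\omega\Lambda^p)(z,s)\le cJ(z)\qquad\text{for }0<s\le|v(z)|.
\end{equation}

\emph{Step 2: Testing.} Let $0\le\eta\le1$ be a smooth cutoff function with $\eta=1$ on $Q_{2R}$, $\eta=0$ on $X\setminus Q_{4R}$, and $R|D\eta|+R^2|\partial_t\eta|\le c$. Put $\zeta=\eta^{p+1}$. By Step~1, the weight $\zeta W$ is admissible in Proposition~\ref{prop:ibp}. Let $\Phi\ge0$ and $\Psi$ be the associated functions.

The bounds in \eqref{Wder} are continuous functions, so they also bound the local Lipschitz constants of $W$. Consequently
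\begin{equation}\label{DW}
|v||D\bar W|\le c\eps\bar W\big(|Dv|+\bar\omega\bar\Lambda+1\big).
\end{equation}
We combine this with \eqref{struct}, Young's inequality, $\omega^p\le\omega$ and \eqref{Jlow}. For small $\eps_o$ the result is
\[
H\cdot D(\zeta\bar Wv)\ge\tfrac\nu2\zeta\bar W|Dv|^p-c\eps^p\zeta J-c\eta\bar WG_R.
\]
For small $\eps_o$, \eqref{Wder} also gives $W(z,s)\le(a/s)^{1/2}W(z,a)$ for $s\le a$. Hence, integrating \eqref{Wt},
\[
\bar\Psi\le-\tfrac\eps p\zeta J+c\eps\zeta\bar W\frac{|v|^p}{d^p}+c\eta\bar WG_R.
\]
Finally $|f||v|\le G+|v|^{\hat p}\le G_R$. We insert these bounds into \eqref{ibp}, drop the first term and let $\tau\uparrow T$. This gives
\begin{equation}\label{w1}
\iint\zeta\big[\bar W|Dv|^p+\eps J\big]\dz\le c\iint\Big[\eps^p\zeta J+\eps\zeta\bar W\frac{|v|^p}{d^p}+\eta\bar WG_R\Big]\dz.
\end{equation}
For a.e.~$t$ the function $(\zeta\bar W)^{1/p}v$ lies in $W^{1,p}(E^t)$ and is dominated by $C|v|$, so it lies in $W_0^{1,p}(E^t)$. By \eqref{hardy}, \eqref{DW} and \eqref{Jlow},
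\[
\iint\zeta\bar W\frac{|v|^p}{d^p}\dz\le c\iint\big[\zeta\bar W|Dv|^p+\eps^p\zeta J+\eta\bar WG_R\big]\dz.
\]
All these integrals are finite. Since $p>1$, we can absorb terms in \eqref{w1} for small $\eps_o$, and we obtain
\begin{equation}\label{w2}
\iint\zeta\big[\bar W|Dv|^p+\eps J\big]\dz\le c\iint\eta\bar WG_R\dz.
\end{equation}

\emph{Step 3: The right-hand side.} At points where $v\ne0$ let
\[
L=\min\{\bar\Lambda,k\},\qquad b_*=\sup_{0<s\le|v|}b(z,s)\le cG_R^{1/p}+Z.
\]
Then $\bar W\le(L+b_*)^\eps$. Where $L\le b_*$, it follows that $\bar WG_R\le c(G_R^{1+\eps/p}+G_RZ^\eps)$.

Where $L>b_*$, choose $s\le|v|$ with $\Lambda(z,s)=L$. At $(z,s)$ we have $b\le\Lambda\le k$, hence $\omega\ge\frac16$ and $W\ge\frac12L^\eps$. So \eqref{Jlow} gives $L^{p+\eps}\le cJ$. Since $\frac{p+\eps}\eps\ge p+1$, Young's inequality yields, for $\theta>0$,
\[
\eta\bar WG_R\le2\eta L^\eps G_R\le c\theta\zeta J+2\theta^{-\eps/p}G_R^{1+\eps/p}.
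\]
We take $\theta$ to be a small multiple of $\eps$. Then $\theta^{-\eps/p}\le c$, and the term containing $J$ can be absorbed in \eqref{w2}. Since $\bar W\uparrow\bar\Gamma^\eps$ as $k\to\infty$, the claim follows.
\end{proof}

\section{Estimates on super-level sets}\label{sec:level}

\subsection{Lipschitz truncation}
The next lemma uses the truncation method of \cite{KL2}, see also \cite{DRW,DSSV}. We need it for bounded functions with a merely integrable source term, and we give the full proof.

\begin{lemma}\label{lem:trunc}
Let $\lambda,k,A>0$. Let $w$, $K\in L^{p'}(X)$, $\mu\in L^1(X)$ and $0\le h\in L^1(X)$ have bounded support, and let $Dw\in L^p(X)$. Assume that $\partial_tw=\Div K+\mu$ in $X$, and that
\begin{equation}\label{trunc0}
|w|\le2k,\qquad\lambda^{p-1}|Dw|+\lambda|K|+k|\mu|\le A(\lambda^p+h).
\end{equation}
Then there is a set $O\subset X$, containing almost all of $\{h>\lambda^p\}$, such that
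\[
\lambda^p|O|\le c\iint_Xh\dz,\qquad\iint_OK\cdot Dw\dz\le c\iint_Xh\dz,\qquad c=c(n,N,A).
\]
\end{lemma}

\begin{proof}
Passing to $\lambda^{-1}w(x,\lambda^{2-p}t)$ and $k/\lambda$, we may assume that $\lambda=1$. Let $O$ be the union of all balls $Q$ of $(X,\dist_1)$ with $(h)_Q>1$. This set is open and contains almost all of $\{h>1\}$. The weak type estimate for the maximal function gives $|O|\le c\iint_Xh\dz$.

Apply Lemma~\ref{lem:cover} with $\varrho=\dist_1(\cdot,X\setminus O)$ and $S=O$. Let $\psi_i$ be a smooth partition of unity on $O$, with $\psi_i$ supported in $2Q_i$ and $\rho_i|D\psi_i|+\rho_i^2|\partial_t\psi_i|\le c$. If $2Q_j$ meets $2Q_i$, then $\frac13\rho_i\le\rho_j\le3\rho_i$ and $2Q_j\subset P_i:=14Q_i$. For $\rho\ge5\rho_i$ the cylinder $Q_\rho(z_i)$ meets $X\setminus O$, so the mean of $h$ over it is at most $1$.

Let $w_r,K_r,\mu_r,h_r$ be the convolutions with a nonnegative parabolic mollifier supported in $B_r\times(0,r^2)$. They involve only earlier times, so they are defined on $X$, and they satisfy the equation and \eqref{trunc0}. Moreover $(h_r)_{P_i}\le c$. Indeed, if $r\le\rho_i$ then $(h_r)_{P_i}\le c(h)_{15Q_i}$, and if $r>\rho_i$ then $h_r\le c(h)_{Q_{15r}(z_i)}$ on $P_i$.

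We use Poincar\'e's inequality on time slices, and the equation to compare smoothly weighted spatial means at different times. This gives
\[
\big(|w_r-(w_r)_{P_i}|\big)_{P_i}\le c\rho_i\big(|Dw_r|+|K_r|\big)_{P_i}+c\rho_i^2\big(|\mu_r|\big)_{P_i}\le c\rho_i\Big(1+\frac{\rho_i}k\Big).
\]
The left-hand side is also at most $4k$. It is therefore at most $c\rho_i$, whether or not $\rho_i\le k$. Consequently the function $\ell=\sum_j\psi_j(w_r)_{2Q_j}$ satisfies, on $2Q_i$,
\begin{equation}\label{ell}
|\ell|\le2k,\qquad|D\ell|\le c,\qquad|\partial_t\ell|\le\frac c{\rho_i},\qquad\big(|w_r-\ell|\big)_{2Q_i}\le c\rho_i.
\end{equation}

Let $\varphi=(w_r-\ell)\chi_O$. Since $w_r$ is bounded and Lipschitz, $|\varphi|\le C_r\varrho$. Thus $\varphi$ is continuous, and by \eqref{ell} both $D\varphi$ and $\partial_t|\varphi|^2$ are bounded in $O$. It follows that $\varphi$ is Lipschitz in $x$ and $|\varphi|^2$ is Lipschitz in $t$, and that these derivatives vanish a.e.~outside $O$. As $\varphi$ has bounded support, $\iint_O\partial_t|\varphi|^2\dz\ge0$. Multiplying the equation for $w_r$ by $\varphi$, we find
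\[
\iint_OK_r\cdot D\varphi\dz=\iint_O(\mu_r-\partial_tw_r)\cdot\varphi\dz\le\iint_O(\mu_r-\partial_t\ell)\cdot\varphi\dz.
\]
By \eqref{ell}, \eqref{trunc0} and the bounded overlap,
\[
\iint_OK_r\cdot Dw_r\dz\le\sum_i\iint_{2Q_i}\Big[c|K_r|+4k|\mu_r|+\frac c{\rho_i}|w_r-\ell|\Big]\dz\le c\sum_i|2Q_i|\le c|O|.
\]
Letting $r\downarrow0$ completes the proof.
\end{proof}

\subsection{Higher integrability from the weighted energy}

\begin{proposition}\label{prop:level}
There is $\eps_o\in(0,1]$ such that, for $0<\eps\le\eps_o$,
\[
\iint_{Q_R\cap E}|Dv|^{p+\eps}\dz\le c\iint_{Q_{2R}\cap E}\big[|Dv|^p\,\bar\Gamma^\eps+G^{1+\frac\eps p}\big]\dz.
\]
\end{proposition}

\begin{proof}
Fix $R\le r<s\le2R$ and $\lambda\ge1$, and let $q=\max\{1,p-1\}<p$. Apply Lemma~\ref{lem:cover} with $S=Q_r\cap U$ and
\[
\varrho=\min\big\{\dist_\lambda(\cdot,X\setminus U),\ (s-r)\lambda^{p/\hat p-1}\big\}.
\]
The cylinders $Q_i$ satisfy $2Q_i\subset Q_s\cap U$, and $k_i:=\lambda\rho_i$ satisfies $k_i^{\hat p}\le\lambda^p$.

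\emph{Step 1: One cylinder.} Fix $i$ and write $k=k_i$. Let $\Theta\colon\R^N\to\R^N$ be smooth, with $\Theta(y)=y$ for $|y|\le k$, $|\Theta|\le2k$ and $|D\Theta|+k|D^2\Theta|\le c$. Let $0\le\eta\le1$ be a smooth cutoff function supported in $2Q_i$, with $\eta=1$ on $Q_i$, $|D\eta|\le c/\rho_i$ and $|\partial_t\eta|\le c\lambda^{p-2}/\rho_i^2$. Mollifying \eqref{veq}, we see that $w=\eta\Theta(v)$ solves $\partial_tw=\Div K+\mu$ in $X$, where $K=\eta D\Theta(v)H$ and
\[
\mu=\Theta(v)\partial_t\eta-D\Theta(v)HD\eta-\eta\sum_{j=1}^nD^2\Theta(v)(D_jv,H_j)+\eta D\Theta(v)f.
\]
On $2Q_i$ we have $|Dw|\le c(|Dv|+\lambda)$, $|K|\le c|H|$, and
\[
k|\mu|\le c\big(\lambda^p+\lambda|H|+|H||Dv|\chi_{\{|v|>k\}}+k|f|\big).
\]
Note that $k|f|\le\lambda^p+G$. By \eqref{struct}, condition \eqref{trunc0} therefore holds with $A=c$ and
\[
h_i=\Big[\lambda^{p-q}|Dv|^q\chi_{\{|Dv|>\lambda\}}+G\chi_{\{G>\lambda^p\}}+|Dv|^p\chi_{\{|v|>k_i\}}\Big]\chi_{2Q_i}.
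\]
Where $|v|\le k$ we have $K\cdot Dw\ge\eta^2H\cdot Dv-c\lambda|H|$. Where $|v|>k$ we have $|K\cdot Dw|+\eta^2|Dv|^p\le c(\lambda^p+h_i)$. In both cases
\[
K\cdot Dw\ge\nu\eta^2|Dv|^p-c(\lambda^p+h_i).
\]
We integrate this over the set $O$ from Lemma~\ref{lem:trunc}, which contains almost all of $Q_i\cap\{|Dv|>\lambda\}$. This gives
\begin{equation}\label{onecyl}
\iint_{Q_i\cap\{|Dv|>\lambda\}}|Dv|^p\dz\le c\iint_{2Q_i}h_i\dz.
\end{equation}

\emph{Step 2: Summation.} Let $z=(x,t)\in2Q_i$ and $a=|v(z)|>k_i$. Then $\varrho(z)<6a/\lambda$. If the minimum defining $\varrho(z)$ is given by its first entry, there is $(y,\tau)\in X\setminus U$ with
\[
d(x,\tau)\le|x-y|<6a/\lambda,\qquad|t-\tau|<36a^2\lambda^{-p}.
\]
In this case $\lambda<c\Lambda(z,a)$. Otherwise
\[
\lambda<\Big(\frac{6a}{s-r}\Big)^{\hat p/p}\le\Big(\frac{6R}{s-r}\Big)^2b(z,a).
\]
In both cases $\lambda<B\bar\Gamma(z)$, where $B=c\big(\frac R{s-r}\big)^2$. Summing \eqref{onecyl} over $i$, we obtain
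\begin{align*}
\iint_{Q_r\cap\{|Dv|>\lambda\}}|Dv|^p\dz
&\le c\iint_{Q_s\cap\{|Dv|>\lambda\}}\lambda^{p-q}|Dv|^q\dz+c\iint_{Q_s\cap\{G>\lambda^p\}}G\dz\\
&\quad+c\iint_{Q_s\cap\{B\bar\Gamma>\lambda\}}|Dv|^p\dz.
\end{align*}

\emph{Step 3: Integration in $\lambda$.} Multiply by $\eps\lambda^{\eps-1}$ and integrate over $\lambda\in(1,j)$. Let $V_j=\min\{\max\{|Dv|,1\},j\}$. Since $\bar\Gamma\ge1$ where $v\ne0$, Fubini's theorem gives
\[
\iint_{Q_r}|Dv|^pV_j^\eps\dz\le\frac{c\eps}{p-q}\iint_{Q_s}|Dv|^pV_j^\eps\dz+cB\iint_{Q_{2R}}\big[|Dv|^p\bar\Gamma^\eps+G^{1+\frac\eps p}\big]\dz.
\]
For small $\eps_o$ the first constant on the right is at most $\frac12$. We apply Lemma~\ref{lem:iter} and let $j\to\infty$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:thin}}\label{sec:proof}
Since $|Du|\le|Dv|+G^{1/p}$, Propositions~\ref{prop:weight} and~\ref{prop:level} give, for $0<\eps\le\eps_o$,
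\begin{equation}\label{final}
\iint_{Q_R\cap E}|Du|^{p+\eps}\dz\le c\iint_{Q_{4R}\cap E}\big[G_R^{1+\frac\eps p}+G_RZ^\eps\big]\dz.
\end{equation}
We take $R=1$ for the global statements. As $E$ is covered by finitely many cylinders $Q_1$, it remains to bound the integral of $G_1^{1+\eps/p}+G_1Z^\eps$ over $E$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Here $\gamma\ge0$, so \eqref{final} is \eqref{local}.

Let $p\ge2$. Then $\gamma\le1$, and hence $Z\le cG_1^{1/p}$. We decrease $\eps_o$ so that $\eps_o\le\frac{2p}n$. By Lemma~\ref{lem:zero}, $G_1$ is then bounded in $L^{1+\eps_1/p}(E)$, as required.

Let $p<2$. Then $\gamma>\frac2p$, and with $\kappa=\gamma\eps_1$ we have
\[
G_1^{1+\frac{\eps_1}p}+G_1Z^{\eps_1}\le c\big[G^{1+\frac{\eps_1}p}+G(1+|v|)^\kappa+(1+|v|)^{2+\kappa}\big].
\]
We decrease $\eps_o$ so that $\gamma\eps_o\le\kappa_o$. The choice of $\vartheta$ gives $\eps_1\le\sigma$ and $\kappa\le\frac{n+2}n\sigma$. Thus Lemma~\ref{lem:zero} bounds the integral of the right-hand side.
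\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:thin}]
Here $\gamma<0$, and \eqref{delta} gives $Z\le C(1+d^{-p|\gamma|})$. By Lemma~\ref{lem:zero}, $G_1\in L^{1+\sigma_1/p}(E)$ with $\sigma_1=\min\{\sigma,\frac{2p}n\}$. Choose $\eps\le\min\{\eps_o,\sigma_1\}$ with $p|\gamma|\eps(1+p/\sigma_1)\le\alpha$. Then $G_1^{1+\eps/p}+G_1Z^\eps\in L^1(E)$ by H\"older's inequality and \eqref{thin}.
\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:examples}
In this section we consider the scalar model equation, and constants $c$ depend only on $n$ and $p$. We fix a nonzero $\phi\in C_0^\infty((0,1)^n)$ with $0\le\phi\le1$ and support in $\{x_1>\frac12\}$. The number $\theta>0$ will be small in terms of $n$ and $p$.

\subsection{Preparations}\label{sec:prep}
For a function $y(t)$ with values in $[0,1]$, let $E[y]$ be the set with slices $(0,y(t))\times(0,1)^{n-1}$. Their complementary excess is at most $|y(t)-y(s)|$.

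\emph{Fatness.} Each slice below is a union of boxes. Each box lies in its own cube, and the concentric cubes of triple size are disjoint. This implies $|B_\rho(x)\setminus E^t|\ge c^{-1}\rho^n$ for $x\notin E^t$, and hence uniform $p$-fatness. Indeed, suppose that $B_{\rho/2}(x)$ meets a box whose cube has side at least $\rho/(4\sqrt n)$. Then half of a ball with this radius, centered on the boundary of the box, lies in $B_\rho(x)\setminus E^t$. If there is no such box, the triples of all cubes whose boxes meet $B_{\rho/2}(x)$ lie in $B_\rho(x)$, and so $|B_\rho(x)\setminus E^t|\ge\frac12|B_{\rho/2}|$.

\emph{Approximation.} In a cylinder, the Cauchy--Dirichlet problem with $F=0$, zero lateral values and initial values in $[0,1]$ has a solution with values in $[0,1]$, and this solution satisfies the energy identity \cite{Lions}. We will join such solutions along step functions $y_j\le y$ that converge uniformly to a continuous function $y$. This produces functions $0\le u_j\le1$ with zero lateral values and $Du_j$ bounded in $L^p$. For large $j$ they solve the equation on any given compact subset of the interior of $E[y]$.

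By the Aubin--Lions lemma, a subsequence converges in every $L^q$, $q<\infty$, to some $u$. Test the difference of the equations for $u_j$ and $u_l$ with $(u_j-u_l)\varphi$, where $\varphi\ge0$ is an interior cutoff function. This shows that
\[
\iint\varphi\big(|Du_j|^{p-2}Du_j-|Du_l|^{p-2}Du_l\big)\cdot D(u_j-u_l)\dz\to0.
\]
Hence $Du_j\to Du$ locally in $L^p$, and $u$ solves the equation in $E[y]$. By weak convergence, $u$ has zero lateral values for a.e.~$t$.

\emph{Cantor sets.} Given lengths $\ell_j$ with $\ell_{j+1}<\frac12\ell_j$, let $K_0=[0,\ell_0]$. We obtain $K_{j+1}$ from $K_j$ by keeping the two end intervals of length $\ell_{j+1}$ of each component. This step creates $2^j$ gaps, each shorter than $\ell_j$. Let $\mathcal C_m(t)=|K_m\cap(-\infty,t)|/|K_m|$ and $\mathcal C=\lim_m\mathcal C_m$. An interval of length at most $\ell_j$ meets at most two components of $K_j$. Therefore
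\begin{equation}\label{cantor}
|\mathcal C_m(t)-\mathcal C_m(s)|\le2^{1-j}\qquad\text{if }|t-s|\le\ell_j\text{ and }j\le m.
\end{equation}

\subsection{Fast shrinking}
We first construct a building block.

\begin{lemma}\label{lem:block}
For every $m\ge1$ there are a Lipschitz function $y_m\colon[-2,1]\to[0,1]$, vanishing at both endpoints, a function $F_m$, and a weak solution $u_m$ in $E[y_m]$ with zero boundary values, such that $u_m=0$ for $t\le-1$ and
\begin{gather*}
-c^m\le y_m'\le1,\qquad|y_m(t)-y_m(s)|\le cm|t-s|^{1/p},\\
0\le u_m\le1,\qquad|F_m|\le c,\qquad\iint|Du_m|^p\dz\le c,\\
\iint|Du_m|^{p+\eps}\dz\ge\frac{2^{m\eps}}{cm}\qquad\text{for }0<\eps\le1.
\end{gather*}
\end{lemma}

\begin{proof}
Take $\ell_j=(\theta2^{-j}/m)^p$. Let $y_m=t+2$ on $[-2,-1]$, $y_m=1$ on $[-1,0]$, and $y_m=1-\mathcal C_m$ on $[0,1]$. Once $\theta$ is fixed, the bounds for $y_m$ follow from \eqref{cantor} and $0\le\mathcal C_m'\le2^{-m}/\ell_m$.

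For $t\le0$ set $u_m=(t+1)_+\phi$. For $-1<t<0$ define $F_m$ by
\[
|F_m|^{p-2}F_m=e_1\int_0^{x_1}\phi(s,x_2,\dots,x_n)\ds-|Du_m|^{p-2}Du_m,
\]
and let $F_m=0$ at all other times. For $t>0$ we continue $u_m$ by the approximation in Section~\ref{sec:prep}. We use nonincreasing step functions below $y_m$, and at each jump we restrict the solution to the smaller box. The energy identity gives $\iint_{\{t>0\}}|Du_m|^p\dz\le1$.

It remains to prove the lower bound. For $0\le t\le\ell_0$ set
\[
h_o=\ell_m^{1/p},\qquad h(t)=h_o+\dist(t,K_m)^{1/p},\qquad\zeta=\phi\min\Big\{1,\frac{(y_m(t)-x_1)_+}{h(t)}\Big\}.
\]
For small $\theta$ we have $h\le1$ and $\zeta(\cdot,0)=\phi$. Also $\zeta(\cdot,\ell_0)=0$. We test the equation with $(\zeta-\kappa)_+$ and let $\kappa\downarrow0$, which gives
\begin{equation}\label{mass}
\int\phi^2\dx=\iint_{\{0<t<\ell_0\}}\big[-u_m\partial_t\zeta+|Du_m|^{p-2}Du_m\cdot D\zeta\big]\dz.
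\end{equation}
For all $t$ we have $\int|D\zeta|^p\dx\le ch^{1-p}$. On a gap $I$ of $K_m$ the function $y_m$ is constant, so $\int|\partial_t\zeta|\dx\le|h'|$. Moreover,
\[
\int_I\big(|h'|+h^{1-p}\big)\,\mathrm dt\le c|I|^{1/p},\qquad\sum_I|I|^{1/p}\le\sum_{j<m}2^j\ell_j^{1/p}=\theta,\qquad|K_m|h_o^{1-p}=\frac\theta m.
\]
Thus the second term in \eqref{mass}, together with the part of the first that comes from the gaps, is at most $c\theta^{1/p}$. We fix $\theta$ so that this is at most $\frac12\int\phi^2\dx$.

For $t\in K_m$ we have $|\partial_t\zeta|\le V^{-1}\chi_S$, where
\[
S=\{(x,t)\in E[y_m]:t\in K_m,\ x_1>y_m(t)-h_o\},\qquad|S|\le V:=h_o|K_m|=\frac\theta mh_o^p.
\]
Poincar\'e's inequality in $x_1$ and H\"older's inequality now give
\[
\frac12\int\phi^2\dx\le\frac1V\iint_Su_m\dz\le\frac{h_o}V\iint_S|Du_m|\dz\le h_oV^{-\frac1{p+\eps}}\|Du_m\|_{L^{p+\eps}}.
\]
Hence $\iint|Du_m|^{p+\eps}\dz\ge c^{-1}m^{-1}h_o^{-\eps}$, and the claim follows from $h_o\le2^{-m}$.
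\end{proof}

We shift the blocks to the time interval $[0,3]$. For $k,r>0$ and $\tau=k^{2-p}r^p$, the function $k\,u_m(x/r,t/\tau)$ solves the equation with datum $\frac kr F_m(x/r,t/\tau)$. Its domain lies over a cube of side $r$, and its moving face is at $r\,y_m(t/\tau)$. The scaling multiplies $\iint|Du_m|^{p+\eps}\dz$ and $\iint|F_m|^{p+\eps}\dz$ by $k^{2+\eps}r^{n-\eps}$.

We place rescaled blocks over cubes whose triples are disjoint and lie in a bounded set. The complementary excess of the union is at most the supremum of the excesses of the blocks.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\,\textup{(i)}]
Take $k=r=r_m=2^{-m^2}$, so that $\tau=r_m^2$. Repeat the $m$-th block periodically over $[0,3]$, and put a copy over each of $\lceil m^{-2}r_m^{-n}\rceil$ cubes. These cubes have total volume comparable to $m^{-2}$, and their triples fit into a slab of width $cm^{-2}$ and bounded cross-section.

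During $[s,t]$, a face moves outwards by at most $\min\{r_m,(t-s)/r_m\}\le(t-s)^{1/2}$. Since $p\ge2$, this gives \eqref{grow}. It moves inwards by at most
\[
\min\{r_m,c^m(t-s)/r_m\}\le c^mr_m^{1-2\beta}(t-s)^\beta,
\]
and $\sup_mc^mr_m^{1-2\beta}<\infty$ for each $\beta<\frac12$. The resulting $u$ and $F$ are bounded, $\iint|Du|^p\dz\le c\sum m^{-2}$, and $\int|u(t)|^2\dx\to0$ as $t\downarrow0$. So $u$ is a weak solution. However, $\iint|Du|^{p+\eps}\dz\ge c^{-1}\sum m^{-3}2^{m\eps}=\infty$ for $0<\eps\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\,\textup{(ii)}]
Take one copy of each block, with $r_m=2^{-\sqrt m}$ and $k_m=m^{p/(2-p)}$. Then $\tau_m=(mr_m)^p$ is bounded, and we choose $T>3\sup_m\tau_m$. Since $\sum r_m<\infty$, the cubes fit into a bounded set. The $\frac1p$-H\"older constant of $r_my_m(t/\tau_m)$ is at most $cm\,r_m\tau_m^{-1/p}=c$. This gives \eqref{grow}, and \eqref{shrink} with $\beta=\frac1p$. Also $\iint d^{-1/2}\dz\le cT\sum r_m^{n-1/2}<\infty$.

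For $0\le\sigma<n$ the series $\sum k_m^{2+\sigma}r_m^{n-\sigma}$ converges. Therefore $F\in L^{p+\sigma}$, $Du\in L^p$ and $u\in L^\infty(0,T;L^2)$. Moreover $\int|u(t)|^2\dx\le\sum_{\tau_m<t}k_m^2r_m^n\to0$ as $t\downarrow0$. So $u$ is a weak solution. For $0<\eps\le1$, the $m$-th block contributes at least $k_m^{2+\eps}r_m^{n-\eps}2^{m\eps}/(cm)$ to $\iint|Du|^{p+\eps}\dz$, and this tends to infinity with $m$.
\end{proof}

\subsection{Fast growth}\label{sec:ex-growth}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\,\textup{(iii)}]
Take $\ell_j=(\theta2^{-j}(j+1)^{-2})^p$, $T=2\ell_0$, $y=\frac12(1+\mathcal C)$ and $E=E[y]$. The function $y$ is nondecreasing. By \eqref{cantor}, it is H\"older continuous with every exponent below $\frac1p$.

We construct a nonzero solution with zero data. Let $y_m=y$ outside $K_m$, and on each component $[t',t'']$ of $K_m$ let $y_m=y(t')$ for $t'\le t<t''$. Starting from $u_m(0)=0$, solve the equation with $F=0$ and zero lateral values on each interval where $y_m$ is constant. At each jump of $y_m$, extend $u_m$ by the value $1$ to the new part of the box. Then $0\le u_m\le1$, and
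\[
\int u_m(t)^2\dx+2\int_0^t\!\!\int|Du_m|^p\dx\ds=y_m(t)-\tfrac12\le\tfrac12\mathcal C(t).
\]
By Section~\ref{sec:prep}, a subsequence converges to a solution $u$ in $E$ with zero lateral values. The last inequality shows that $u$ also has zero initial values.

Fix $t\in(\ell_0,T)$. Split $(0,t)$ into the components of $K_m$, its gaps, and $(\ell_0,t)$. These intervals $I$ satisfy $\sum_I|I|^{1/p}\le3\theta$. On each of them, test the equation with the time-independent function $\zeta=\phi\min\{1,(y_m-x_1)_+/h\}$, where $h=|I|^{1/p}$. On the box we have $\int|\phi-\zeta|\dx\le h$ and $|I|\int|D\zeta|^p\dx\le ch$. Hence $\int u_m\phi\dx$ changes during $I$ by at most
\[
2|I|^{1/p}+c\big(|I|^{1/p}\big)^{\frac1p}\Big(\int_I\int|Du_m|^p\dx\ds\Big)^{\frac1{p'}}.
\]
By H\"older's inequality, the sum of these changes is at most $c\theta^{1/p}$. The jumps increase $\int u_m\phi\dx$ by $\int\phi\dx$ in total. For small $\theta$ we get $\int u_m(t)\phi\dx\ge\frac12\int\phi\dx$, and therefore $u\ne0$.

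Suppose that $Du\in L^q(E)$ for some $q>p$. Hardy's inequality in boxes gives $u/d\in L^q(E)$. Also $H=|Du|^{p-2}Du\in L^{q'}(E)$, and $d$ is $\frac1q$-H\"older continuous in time. So Proposition~\ref{prop:ibp} applies with $q$ in place of $p$ and with $W=1$. It gives, for a.e.~$\tau$,
\[
\frac12\int u(\tau)^2\dx+\iint_{E\cap\{t<\tau\}}|Du|^p\dz=0.
\]
This contradicts $u\ne0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDGL} V.~B\"ogelein, F.~Duzaar, U.~Gianazza and N.~Liao, \emph{Regularity theory for sub-critical $p$-parabolic systems with measurable coefficients}, arXiv:2601.08466.

\bibitem{BDSS} V.~B\"ogelein, F.~Duzaar, C.~Scheven and T.~Singer, \emph{Existence of variational solutions in noncylindrical domains}, SIAM J. Math. Anal. 50 (2018), 3007--3057.

\bibitem{BP} V.~B\"ogelein and M.~Parviainen, \emph{Self-improving property of nonlinear higher order parabolic systems near the boundary}, NoDEA 17 (2010), 21--54.

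\bibitem{BHL} R.~M.~Brown, W.~Hu and G.~M.~Lieberman, \emph{Weak solutions of parabolic equations in non-cylindrical domains}, Proc. Amer. Math. Soc. 125 (1997), 1785--1792.

\bibitem{CNZ} K.~Chen, Q.-H.~Nguyen and N.~Zhao, \emph{Global Calder\'on--Zygmund theory for parabolic $p$-Laplacian system: the case $1<p\le\frac{2n}{n+2}$}, arXiv:2109.02595.

\bibitem{DRW} L.~Diening, M.~R\r{u}\v{z}i\v{c}ka and J.~Wolf, \emph{Existence of weak solutions for unsteady motions of generalized Newtonian fluids}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 9 (2010), 1--46.

\bibitem{DSSV} L.~Diening, S.~Schwarzacher, B.~Stroffolini and A.~Verde, \emph{Parabolic Lipschitz truncation and caloric approximation}, Calc. Var. Partial Differential Equations 56 (2017), Paper No.~120.

\bibitem{GS} M.~Giaquinta and M.~Struwe, \emph{On the partial regularity of weak solutions of nonlinear parabolic systems}, Math. Z. 179 (1982), 437--451.

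\bibitem{Giusti} E.~Giusti, \emph{Direct Methods in the Calculus of Variations}, World Scientific, 2003.

\bibitem{KK} T.~Kilpel\"ainen and P.~Koskela, \emph{Global integrability of the gradients of solutions to partial differential equations}, Nonlinear Anal. 23 (1994), 899--909.

\bibitem{KL1} J.~Kinnunen and J.~L.~Lewis, \emph{Higher integrability for parabolic systems of $p$-Laplacian type}, Duke Math. J. 102 (2000), 253--271.

\bibitem{KL2} J.~Kinnunen and J.~L.~Lewis, \emph{Very weak solutions of parabolic systems of $p$-Laplacian type}, Ark. Mat. 40 (2002), 105--132.

\bibitem{Lewis} J.~L.~Lewis, \emph{Uniformly fat sets}, Trans. Amer. Math. Soc. 308 (1988), 177--196.

\bibitem{Lions} J.-L.~Lions, \emph{Quelques m\'ethodes de r\'esolution des probl\`emes aux limites non lin\'eaires}, Dunod, 1969.

\bibitem{ME} N.~G.~Meyers and A.~Elcrat, \emph{Some results on regularity for solutions of non-linear elliptic systems and quasi-regular functions}, Duke Math. J. 42 (1975), 121--136.

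\bibitem{MSS} K.~Moring, L.~Sch\"atzler and C.~Scheven, \emph{Global higher integrability for systems with $p$-growth structure in noncylindrical domains}, arXiv:2511.02553.

\bibitem{P1} M.~Parviainen, \emph{Global gradient estimates for degenerate parabolic equations in nonsmooth domains}, Ann. Mat. Pura Appl. 188 (2009), 333--358.

\bibitem{P2} M.~Parviainen, \emph{Reverse H\"older inequalities for singular parabolic equations near the boundary}, J. Differential Equations 246 (2009), 512--540.

\bibitem{SSSS} L.~Sch\"atzler, C.~Scheven, J.~Siltakoski and C.~Stanko, \emph{Existence of variational solutions to doubly nonlinear systems in general noncylindrical domains}, arXiv:2506.09617.

\end{thebibliography}
\end{document}
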